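\documentclass[11pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[textwidth=160mm,textheight=220mm]{geometry}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{theo}{Theorem}[section]
\theoremstyle{definition}
\newtheorem{defn}{Definition}[section]
\newtheorem{rem}{Remark}[section]
\numberwithin{equation}{section}

\newcommand{\RR}{\mathbb{R}}
\newcommand{\FF}{\mathcal{F}}
\newcommand{\CC}{\mathcal{C}}
\newcommand{\eps}{\varepsilon}
\newcommand{\for}{\qquad\mbox{for }}
\newcommand{\forae}{\qquad\mbox{for a.e. }}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\meas}{meas}
\DeclareMathOperator*{\esssup}{ess\,sup}

\begin{document}

\title[Criteria for the Existence of Semi-Bounded Solutions]
{Necessary and Sufficient Conditions for the Existence of Semi-Bounded Global
Solutions to Functional Differential Equations with Volterra Operators}
\author{Claude}
\date{Autonomous unpublished manuscript}

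\begin{abstract}
We study the equation
$$
u'(t)=\ell_0(u)(t)-\ell_1(u)(t)+f(u)(t)\forae t\in\RR,
$$
in which $\ell_0,\ell_1$ are linear positive Volterra operators and $f$ is a
Volterra operator that vanishes at zero and is non-negative on functions with
values in $[0,\kappa]$. With no further assumption on $\ell_0,\ell_1$, we find all
$c$ such that, for every admissible $f$, there is a global solution with
$u(t_0)=c$ and $0\le u\le\kappa$ on $(-\infty,t_0]$. They form the interval
$[0,\kappa\theta]$, where $\theta$ is the best constant in a Harnack type inequality
for the Cauchy function. We also characterize the linear parts for which a
nontrivial solution with these bounds always exists. Three effective conditions
with optimal constants are derived. The first contains the main theorem of Aguerrea
and Hakl, the second relaxes its assumption on $\ell_0(1)$ to
$\ell_0(1)\ge\ell_1(1)$, and the third replaces the $1/e$ condition on the delay by
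an exact one. An application to a population model is given.
\end{abstract}

\maketitle

\section{Introduction}\label{sec1}

In a model with memory, growth out of the zero state is described by a solution
that is defined for all times and stays non-negative and bounded in the past. Such
a solution cannot be obtained by prescribing an initial function, and its existence
is especially delicate when the zero state is degenerate.

This paper deals with the problem
\begin{gather}
u'(t)=\ell_0(u)(t)-\ell_1(u)(t)+f(u)(t),\label{eq}\\
u(t_0)=c,\label{ic}
\end{gather}
where $\ell_0,\ell_1$ are linear positive continuous Volterra operators. For
$t\le t_0$, the Volterra operator $f$ vanishes at zero and is non-negative on
functions with values in $[0,\kappa]$. The precise class $\FF$ of nonlinearities is
defined below. We look for global solutions, i.e., locally absolutely continuous
functions satisfying \eqref{eq} almost everywhere on $\RR$, such that
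\begin{equation}\label{bd}
0\le u(t)\le\kappa\for t\le t_0.
\end{equation}

The closest earlier work is that of Aguerrea and Hakl \cite{AH}. Their main result,
\cite[Theorem~2.1]{AH}, assumes that there is a locally absolutely continuous
$\gamma:(-\infty,t_0]\to(0,+\infty)$ with
\begin{gather}
\gamma'(t)\le-\ell_1(\gamma)(t)\forae t\le t_0,\label{gam}\\
\ell_0(1)(t)\ge P(t)\forae t\le t_0,\qquad\mbox{where }
P=\ell_1(\gamma)/\gamma,\label{old}
\end{gather}
and that $\ell_0$ has a continuous memory $\sigma$ for which
\begin{equation}\label{mem}
M_\sigma=\esssup_{t\le t_0}\int_{\sigma(t)}^tP(s)\,ds<+\infty.
\end{equation}
It gives a global solution to \eqref{eq}--\eqref{bd} for every
$c\in[0,\kappa e^{-M_\sigma}]$ and every $f\in\FF$ of sublinear growth. A second
result, \cite[Theorem~2.2]{AH}, covers $c\in[0,\kappa]$ when $\ell_0-\ell_1$ is
non-negative on non-negative nondecreasing functions. Both conditions are only
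sufficient. Neither applies, for instance, to
\begin{equation}\label{ex}
u'(t)=u(t-4/5)-u(t-2/5)+f(u)(t).
\end{equation}
Related results concern bounded solutions on a right half-line \cite{HLS} and
global solutions of mixed-type equations \cite{DV}. Positivity of the Cauchy
function of a linear equation is treated, e.g., in \cite{ABBD,BB,Ch}.

We replace these sufficient conditions by necessary and sufficient ones.
Theorem~\ref{t1} gives the exact range of $c$ for an arbitrary linear part, and
Theorem~\ref{t2} decides when a nontrivial solution with \eqref{bd} exists at all.
As in \cite{AH}, the conclusions hold for all $f\in\FF$; for one particular $f$ the
range of $c$ may be larger. We then derive effective conditions and apply them to
the equation
\begin{equation}\label{dev}
u'(t)=p_0(t)u(\mu_0(t))-p_1(t)u(\mu_1(t))+h(t,u(t),u(\nu(t))).
\end{equation}

From \cite{AH} we take the passage to the limit from finite intervals and the use
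of the quotient $u/\gamma$. We also use two classical devices, Tonelli's retarded
approximations and the gliding hump. Comparing a family of delay equations with one
extremal equation goes back to Myshkis, and Malygina and Chudinov \cite{MC} used it
to obtain exact stability and sign conditions.

Section~\ref{sec2} states the main results, and Section~\ref{sec3} specializes them
to \eqref{dev}. Auxiliary propositions are collected in Section~\ref{sec4} and the
proofs in Section~\ref{sec5}. Section~\ref{sec6} treats a population model.

\subsection{Basic notation}

The numbers $t_0\in\RR$ and $\kappa>0$ are fixed. We write $[x]_+=\max\{x,0\}$ and
$\|v\|=\sup|v|$. The characteristic function of an interval $J$ is $\chi_J$, and
$\chi_s=\chi_{[s,+\infty)}$.

$C_{loc}$ and $L_{loc}$ are the spaces of continuous and of locally integrable
functions on $\RR$, with uniform and mean convergence on compact intervals,
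respectively.

$V$ is the set of continuous operators $T:C_{loc}\to L_{loc}$ such that
$T(u)=T(v)$ a.e.\ on $(-\infty,\zeta]$ whenever $u=v$ on $(-\infty,\zeta]$. A
function given on $(-\infty,\zeta]$ is extended by a constant before $T$ is
applied.

$\FF$ is the set of $f\in V$ with the following properties.
\begin{itemize}
\item[(F1)] For every $R>0$ there is $q_R\in L_{loc}$ such that $|f(v)|\le q_R$
a.e.\ whenever $\|v\|\le R$.
\item[(F2)] Almost everywhere on $(-\infty,t_0]$ we have $f(0)=0$, and $f(v)\ge0$
whenever $0\le v\le\kappa$.
\item[(F3)] $f(v)(t)\sgn v(t)\le q(t,\|v\|)$ for a.e.\ $t\ge t_0$ whenever $v$ is
bounded and satisfies \eqref{bd}. Here $q\ge0$ is locally integrable in the first
argument and nondecreasing in the second, and every point of $[t_0,+\infty)$ has a
relative neighbourhood $J$ with $\limsup_{x\to+\infty}x^{-1}\int_Jq(s,x)\,ds<1$.
\end{itemize}
Condition (F3) is only needed to continue solutions to the right. It allows linear
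growth, whereas \cite{AH} requires the upper limit to be zero.

Throughout, $\ell_0,\ell_1\in V$ are linear and positive, and
$$
\ell=\ell_0-\ell_1,\qquad b=\ell_0(1)+\ell_1(1).
$$
We have $\ell_i(v)(t)=\int v(r)\,m_i(t,dr)$ with finite non-negative measures
$m_i(t,\cdot)$ on $(-\infty,t]$ (see Section~\ref{prel}). This formula extends
$\ell_i$ to locally bounded Borel functions. We say that $\ell_i$ has the
\emph{memory} $\sigma$, where $\sigma$ is a measurable function, if $m_i(t,\cdot)$
is carried by $[\sigma(t),t]$ for a.e.\ $t\le t_0$.

$C(t,s)$ is the \emph{Cauchy function} of $\ell$. Thus $C(t,s)=0$ for $t<s$,
$C(s,s)=1$, and $C(\cdot,s)$ solves $v'=\ell(v)$ on $[s,+\infty)$. Put
$\Delta=\{(t,s):s\le t\le t_0\}$ and
\begin{equation}\label{theta}
\theta=\inf\left\{\frac{C(t_0,s)}{C(t,s)}:(t,s)\in\Delta,\ C(t,s)>0\right\}
\qquad\mbox{if $C\ge0$ on $\Delta$}.
\end{equation}
If $C$ takes a negative value on $\Delta$, put $\theta=0$. Clearly
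$\theta\in[0,1]$.

Finally, for non-negative $g$ that is locally integrable on $(-\infty,t_0]$, put
$$
D(g)=\sup_{\xi\le t_0}\int_\xi^{t_0}\big[g(t)-\ell_0(\chi_\xi)(t)\big]_+dt.
$$

\section{Main Results}\label{sec2}

\subsection{Existence theorems}

\begin{theo}\label{t1}
For $c>0$ the following assertions are equivalent.
\begin{itemize}
\item[(i)] For every $f\in\FF$, problem \eqref{eq}, \eqref{ic} has a global
solution satisfying \eqref{bd}.
\item[(ii)] Such a solution exists for every $f$ of the form
$f(v)=N\chi_{[a,s]}v$, where $N>0$ and $a<s\le t_0$.
\item[(iii)] $c\le\kappa\theta$, that is, $0\le c\,C(t,s)\le\kappa\,C(t_0,s)$ for
$(t,s)\in\Delta$.
\end{itemize}
\end{theo}

\begin{rem}
For $c=0$, assertion (i) always holds, by Lemma~\ref{cont} applied to the zero
solution. So the values of $c$ for which (i) holds form exactly the interval
$[0,\kappa\theta]$. The whole range $[0,\kappa]$ is attained if and only if
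$0\le C(t,s)\le C(t_0,s)$ on $\Delta$.
\end{rem}

One might hope that a much weaker condition suffices when $c$ is allowed to depend
on $f$. The next theorem settles this question.

\begin{theo}\label{t2}
The following assertions are equivalent.
\begin{itemize}
\item[(i)] For every $f\in\FF$, equation \eqref{eq} has a global solution that
satisfies \eqref{bd} and is not identically zero on $(-\infty,t_0]$.
\item[(ii)] There are $a<t_0$ and $K>0$ such that
\begin{equation}\label{tight}
0\le C(t,s)\le K\max\{C(r,s):r\in[a,t_0]\}\for (t,s)\in\Delta.
\end{equation}
\end{itemize}
If there is a positive $\gamma$ satisfying \eqref{gam}, then both assertions are
equivalent to $\theta>0$.
\end{theo}

Each of the next three theorems gives an effective lower bound $\theta_0$ for
$\theta$. By Theorem~\ref{t1}, problem \eqref{eq}--\eqref{bd} then has a global
solution for every $f\in\FF$ and $c\in[0,\kappa\theta_0]$.

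\begin{theo}\label{t3}
Let a positive $\gamma$ satisfy \eqref{gam}, and let $D(P)<+\infty$, where
$P=\ell_1(\gamma)/\gamma$. Then $\theta\ge e^{-D(P)}$.
\end{theo}

\begin{rem}\label{rD}
If $\ell_0$ has the memory $\sigma$ and $\ell_0(1)\ge g$ a.e.\ on $(-\infty,t_0]$,
then
$$
D(g)\le\esssup_{t\le t_0}\int_{\sigma(t)}^tg(s)\,ds.
$$
Indeed, the integrand in $D(g)$ is at most $g$ and vanishes a.e.\ outside
$E=\{t\in[\xi,t_0]:\sigma(t)<\xi\}$, while $\int_\xi^tg\le\int_{\sigma(t)}^tg$ for
$t\in E$. Thus \eqref{old} and \eqref{mem} imply $D(P)\le M_\sigma$, and
Theorem~\ref{t3} contains \cite[Theorem~2.1]{AH}.
\end{rem}

Since $\gamma$ is nonincreasing, $P\ge\ell_1(1)$. Hence the condition
\begin{equation}\label{bal}
\ell_0(1)(t)\ge\ell_1(1)(t)\forae t\le t_0
\end{equation}
is weaker than \eqref{old}. It admits the degenerate case $\ell(1)=0$ even when
$\ell_1$ contains a delay.

\begin{theo}\label{t4}
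Let a positive $\gamma$ satisfy \eqref{gam}, let $\ell_0$ have a memory $\sigma$
satisfying \eqref{mem}, and let \eqref{bal} hold. Then
$$
\theta\ge1-\big(1-e^{-M_\sigma}\big)\exp\big(e^{-M_\sigma}\big)>0.
$$
\end{theo}

The third condition does not require \eqref{gam}. For $p\ge0$ let
$$
y(r)=1+\sum_{i=1}^{\infty}\frac{(-1)^i}{i!}\big[r-(i-1)p\big]_+^i .
$$
This is the solution of $y'(r)=-y(r-p)$, $r>0$, with $y(r)=1$ for $r\le0$. In
particular, $y(p)=1-p$. For $M>0$ put
$$
\Theta(p,M)=\begin{cases}
y(M+p)/(1-p)&\mbox{if $y>0$ on $[0,M+p]$},\\
0&\mbox{otherwise}.
\end{cases}
$$

\begin{theo}\label{t5}
Let $p\ge0$ and $M>0$. Let $\ell_1$ have a memory $\sigma_1$, and let
$$
\int_{\sigma_1(t)}^t\ell_1(1)(s)\,ds\le p\quad\mbox{for a.e. }t\le t_0,\qquad
D\big(\ell_1(1)\big)\le M.
$$
Then $\theta\ge\Theta(p,M)$.
\end{theo}

\begin{rem}\label{rT}
We have $\Theta(0,M)=e^{-M}$. If $p\le1/e$ and $\lambda\in[1,e]$ solves
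$\lambda=e^{\lambda p}$, then $\Theta(p,M)\ge e^{-\lambda M}$ for every $M$. Indeed,
$Y(r)=e^{\lambda r}y(r)$ satisfies $Y'(r)=\lambda\int_{r-p}^rY'$ for $r>0$ and
$Y'\ge0$ for $r<0$, so it is nondecreasing. For $M\le p<1$ we have
$$
\Theta(p,M)=\left[1-\frac{M(2-M)}{2(1-p)}\right]_+,
$$
so every $p<1$ is admissible for small $M$. For equation \eqref{ex} we get
$\theta\ge\Theta(2/5,4/5)=41/225$.
\end{rem}

\subsection{Properties of solutions}

\begin{theo}\label{t6}
Let one of Theorems~\ref{t3}--\ref{t5} give the bound $\theta\ge\theta_0>0$, and let
$f\in\FF$ and $c\in(0,\kappa\theta_0]$. Then \eqref{eq}--\eqref{bd} has a global
solution such that
\begin{equation}\label{har}
u(\tau)\ge\theta_0u(t)\for t\le\tau\le t_0.
\end{equation}
\end{theo}

\begin{theo}\label{t7}
Let $f\in\FF$, and let \eqref{bal} hold. Suppose that the assumptions of
Theorem~\ref{t4} hold, or that those of Theorem~\ref{t5} hold with $\Theta(p,M)>0$.
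Then every solution to \eqref{eq} satisfying \eqref{bd} has a finite limit
$u(-\infty)$.
\end{theo}

In \cite[Theorem~2.8]{AH} the existence of this limit is proved under
\eqref{gam}--\eqref{mem}.

\section{Equation with deviating arguments}\label{sec3}

In \eqref{dev}, let $p_0,p_1\in L_{loc}$ be non-negative, and let $\mu_0,\mu_1,\nu$
be measurable, locally essentially bounded and at most $t$. Let $h$ be a locally
Carath\'eodory function such that
\begin{gather*}
h(t,0,0)=0,\qquad h(t,x_1,x_2)\ge0\forae t\le t_0,\quad x_1,x_2\in[0,\kappa],\\
h(t,x_1,x_2)\sgn x_1\le q\big(t,\max\{|x_1|,|x_2|\}\big)\forae t\ge t_0,\quad
x_1,x_2\in\RR,
\end{gather*}
with $q$ as in (F3).

\begin{theo}\label{t8}
Let $p\ge0$, $M>0$ and $c>0$. Problem \eqref{dev}, \eqref{ic} has a global solution
satisfying \eqref{bd} for every choice of the above data such that
\begin{equation}\label{class}
p_0(t)\ge p_1(t),\qquad\int_{\mu_1(t)}^tp_1(s)\,ds\le p,\qquad
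\int_{\mu_0(t)}^tp_1(s)\,ds\le M\forae t\le t_0
\end{equation}
if and only if $c\le\kappa\,\Theta(p,M)$.
\end{theo}

For comparison, \cite[Theorem~3.1]{AH} requires $p\le1/e$ together with
$p_0(t)\ge p_1(t)\exp\big(e\int_{\mu_1(t)}^tp_1\big)$.

\begin{rem}\label{rS}
The bounds in Theorems~\ref{t3}--\ref{t5} are optimal for every value of their
parameters, already for equations of the form \eqref{dev}. This is proved at the
end of Section~\ref{sec5}.
\end{rem}

\section{Auxiliary Propositions}\label{sec4}

\subsection{Preliminaries}\label{prel}

We recall the integral representation of $\ell_i$ and the Cauchy formula, both of
which are standard (cf.\ \cite{AMR,ABBD}). By continuity and the Volterra property,
the restriction of $\ell_i(v)$ to a compact interval depends only on the
restriction of $v$ to some compact interval $I$. Fix a countable dense
$\mathbb{Q}$-linear subspace of $C(I)$ containing $1$. For a.e.\ $t$, the map
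$v\mapsto\ell_i(v)(t)$ is additive and positive on this subspace, so Riesz's theorem
gives the measure $m_i(t,\cdot)$. Since $|\ell_i(v)|\le\ell_i(1)\|v\|$, the
representation extends to all $v$. By the Volterra property, $m_i(t,\cdot)$ is
carried by $(-\infty,t]$ for a.e.\ $t$.

For every $s\le t_0$ we can therefore fix $s^*<s$ such that both measures
$m_i(t,\cdot)$ are carried by $[s^*,t]$ for a.e.\ $t\in[s,t_0]$.

We have $|\ell(\chi_sv)(t)|\le b(t)\sup_{[s,t]}|v|$. Hence successive approximations
show that the problem $v'=\ell(\chi_sv)+g$ with prescribed $v(s)$ is uniquely
solvable. They also show that $C$ is a Borel function and that
\begin{equation}\label{Cb}
|C(t,s)|\le\exp\int_s^tb,\qquad|\partial_tC(t,s)|\le b(t)\exp\int_s^tb
\qquad(t\ge s).
\end{equation}

Let $s\le\tau\le t_0$, and let a locally bounded Borel function $v$ be absolutely
continuous and solve $v'=\ell(v)+g$ on $[s,\tau]$. Uniqueness and Fubini's theorem
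give
\begin{equation}\label{cau}
v(t)=C(t,s)v(s)+\int_s^tC(t,r)\big[\ell\big((1-\chi_s)v\big)(r)+g(r)\big]dr
\for t\in[s,\tau].
\end{equation}
In particular, there is a constant $B(s)$, independent of $v$, $g$ and $\tau$, such
that
\begin{equation}\label{B}
\left|v(t)-\int_s^tC(t,r)g(r)\,dr\right|\le B(s)\sup_{[s^*,s]}|v|\for t\in[s,\tau].
\end{equation}
For integrable $g$ with compact support in $(-\infty,t_0]$, put
$$
\CC g(t)=\int_{-\infty}^tC(t,r)g(r)\,dr\for t\le t_0.
$$
This is the solution of $v'=\ell(v)+g$ that vanishes near $-\infty$.

\begin{lemma}\label{conv}
Let $s\le t_0$. Let $v_n$ be uniformly bounded on $[s^*,t_0]$ and solve
$v'=\ell(v)$ on $[s,t_0]$. If $v_n\to0$ pointwise on $[s^*,s)$ and $v_n(s)\to A$,
then $v_n\to A\,C(\cdot,s)$ uniformly on $[s,t_0]$. In particular,
$\CC(\delta^{-1}\chi_{[s-\delta,s]})\to C(\cdot,s)$ uniformly on $[s,t_0]$ as
$\delta\to0_+$.
\end{lemma}

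\begin{proof}
By dominated convergence, applied first to the measures $m_i(r,\cdot)$ and then in
$r$, we have $\ell((1-\chi_s)v_n)\to0$ in the mean on $[s,t_0]$. Now use
\eqref{cau}. The last assertion follows because, by \eqref{Cb}, $C(s,r)\to1$ as
$r\to s_-$.
\end{proof}

\subsection{Existence of solutions on a half-line and their continuation}

\begin{lemma}\label{half}
Let $\Lambda(v)=\int v\,d\alpha$, where $\alpha$ is a finite non-negative measure
with compact support in $(-\infty,t_0]$. Suppose that
\begin{equation}\label{Lam}
0\le C(t,s)\le K\Lambda\big(C(\cdot,s)\big)\for(t,s)\in\Delta.
\end{equation}
Then, for every $f\in\FF$ and $c\in(0,\kappa/K]$, equation \eqref{eq} has a solution
$u$ on $(-\infty,t_0]$ with $\Lambda(u)=c$ and $0\le u\le Kc$. Moreover, $u$ is a
locally uniform limit of functions $\CC g$ with $g\ge0$.
\end{lemma}

\begin{proof}
Let $g\ge0$. By Fubini's theorem, \eqref{Lam} and the equality $C(s,s)=1$,
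\begin{equation}\label{cone}
0\le\CC g\le K\Lambda(\CC g),\qquad\int g\le K\Lambda(\CC g).
\end{equation}
For a positive integer $n$ put $J_n=[t_0-n,t_0]$ and
$$
S_nv(t)=\min\big\{[v(t-1/n)]_+,\kappa\big\}.
$$
For $\eps\ge0$ consider the equation
$$
v=\CC\big[\chi_{J_n}\big(\eps+f(S_nv)\big)\big].
$$
It forces $v=0$ on $(-\infty,t_0-n]$. Since $f\in V$, the values of $v$ on
$(-\infty,\zeta]$ determine the right-hand side on $(-\infty,\zeta+1/n]$, and they
do so continuously. After finitely many steps we obtain a unique solution $v_\eps$,
which depends continuously on $\eps$ in the uniform norm.

By (F2) we have $v_0=0$ and $f(S_nv_\eps)\ge0$ on $J_n$. Hence \eqref{cone} gives
$\Lambda(v_\eps)\ge n\eps/K$. So there is $\eps_n\in(0,Kc/n]$ for which
$u_n=v_{\eps_n}$ satisfies $\Lambda(u_n)=c$. Using \eqref{cone} again, we get
$0\le u_n\le Kc\le\kappa$. Furthermore,
\begin{equation}\label{app}
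u_n'=\ell(u_n)+\eps_n+f(S_nu_n)\qquad\mbox{a.e.\ on }J_n,
\end{equation}
whence $|u_n'|\le\kappa b+\kappa+q_\kappa$. By the Arzel\`a--Ascoli theorem, a
subsequence converges locally uniformly to a function $u$ with $0\le u\le Kc$ and
$\Lambda(u)=c$. Along this subsequence $S_nu_n\to u$ locally uniformly as well.
Passing to the limit in the integrated form of \eqref{app}, we see that $u$ solves
\eqref{eq}.
\end{proof}

\begin{lemma}\label{cont}
Let $f\in\FF$. Every solution to \eqref{eq} on $(-\infty,t_0]$ satisfying
\eqref{bd} extends to a global solution.
\end{lemma}

\begin{proof}
By (F3) and compactness, there are points $t_0<t_1<\dots$ tending to $+\infty$ such
that
$$
\limsup_{x\to+\infty}\frac1x\int_{t_k}^{t_{k+1}}\big[b(s)x+q(s,x)\big]ds<1
\qquad\mbox{for every }k.
$$
Let $u$ be already defined on $(-\infty,t_k]$. Choose $R$ with
$$
\|u\|+\int_{t_k}^{t_{k+1}}\big[b(s)R+q(s,R)\big]ds<R,
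$$
and let $\psi$ be the truncation to $[-R,R]$. By (F1) and Schauder's theorem, $u$
has an extension $v$ such that $v'=\ell(\psi(v))+f(\psi(v))$ on $[t_k,t_{k+1}]$.
Since $\sgn\psi(v)=\sgn v$, we have $|v|'\le bR+q(\cdot,R)$ a.e.\ there. Thus
$|v|<R$, and $v$ solves \eqref{eq}. Induction on $k$ completes the proof.
\end{proof}

\subsection{Lower estimates of the Cauchy function}

\begin{lemma}\label{comp}
Let $\xi\le\tau\le t_0$, and let $C(t,s)\ge0$ for $\xi\le s\le t\le\tau$. Let $v,w$
be locally bounded Borel functions on $(-\infty,\tau]$ that are absolutely
continuous on $[\xi,\tau]$, with $w$ nonincreasing. Suppose that $0\le v\le w$ on
$(-\infty,\xi)$, that $v(\xi)\ge w(\xi)$, and that $v'\ge\ell(v)$ and
\begin{equation}\label{sub}
w'\le\ell_0(\chi_\xi)\,w-\ell_1(w)
\end{equation}
a.e.\ on $[\xi,\tau]$. Then $v\ge w$ on $[\xi,\tau]$.
\end{lemma}

\begin{proof}
Put $x=\chi_\xi(v-w)$. As $w$ is nonincreasing,
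$\ell_0(\chi_\xi)w\le\ell_0(\chi_\xi w)$. The assumptions on $(-\infty,\xi)$ give
$\ell_0(v)\ge\ell_0(\chi_\xi v)$ and $\ell_1(v-w)\le\ell_1(x)$. Therefore
$x'\ge\ell(x)$ a.e.\ on $[\xi,\tau]$. Since $x(\xi)\ge0$, formula \eqref{cau} yields
$x\ge0$.
\end{proof}

\begin{defn}
Let $\theta_0\in(0,1]$ and $\xi\le t_0$. A \emph{$\theta_0$-barrier at $\xi$} is a
nonincreasing, locally absolutely continuous function
$w:(-\infty,t_0]\to[\theta_0,1]$ that equals $1$ on $(-\infty,\xi]$ and satisfies
\eqref{sub} a.e.\ on $[\xi,t_0]$.
\end{defn}

\begin{lemma}\label{bar}
If there is a $\theta_0$-barrier at every $\xi\le t_0$, then
\begin{equation}\label{Char}
C(\tau,s)\ge\theta_0\,C(t,s)>0\for s\le t\le\tau\le t_0.
\end{equation}
In particular, $\theta\ge\theta_0$.
\end{lemma}

\begin{proof}
Fix $a<t_0$. Let $T$ be the largest number in $[a,t_0]$ such that $C(t,s)\ge0$ for
$a\le s\le t\le T$. Given $a\le s\le\tau\le T$, let $\xi$ be a maximum point of
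$C(\cdot,s)$ on $[s,\tau]$, and let $w$ be a barrier at $\xi$. Lemma~\ref{comp},
applied to $C(\cdot,s)$ and $C(\xi,s)w$, gives
\begin{equation}\label{boot}
C(\tau,s)\ge\theta_0\max_{[s,\tau]}C(\cdot,s)\ge\theta_0.
\end{equation}
Suppose that $T<t_0$. Then $C(\max\{s,T\},s)\ge\theta_0$ for all $s\in[a,t_0]$. By
\eqref{Cb}, the functions $C(\cdot,s)$ are equicontinuous on $[s,t_0]$, uniformly in
$s\in[a,t_0]$. Hence $C(t,s)\ge0$ for $a\le s\le t\le T+\delta$ with some
$\delta>0$, contrary to the choice of $T$. So $T=t_0$. As $a$ is arbitrary,
\eqref{boot} proves \eqref{Char}.
\end{proof}

For $p\ge0$ put $Z_0=\chi_0$, $Z_{i+1}(r)=\int_{r-p}^rZ_i$, and
$Z=\sum_{i\ge0}Z_i$. Each $Z_i$ is nondecreasing, tends to $p^i$ at $+\infty$, and
satisfies $0\le Z_i(r)\le r^i/i!$ for $r\ge0$. Hence $Z$ is nondecreasing, vanishes
on $(-\infty,0)$, is continuous except at $0$, and satisfies
\begin{equation}\label{Z}
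Z(r)=\chi_0(r)+\int_{r-p}^rZ(s)\,ds,\qquad Z(+\infty)=\sum_{i\ge0}p^i.
\end{equation}

\begin{lemma}\label{yZ}
For $r\ge0$,
$$
y(r)=1-\int_0^rZ(r-s)y(s)\,ds,\qquad\int_0^ry(s)\,ds=1-p-y(r+p).
$$
\end{lemma}

\begin{proof}
The functions $1-y$ and $r\mapsto\int_0^rZ(r-s)y(s)\,ds$, extended by zero to $r<0$,
both solve
$$
x(r)=\int_0^ry+\int_{r-p}^rx\qquad(r\ge0).
$$
For the first function this follows by integrating the equation for $y$, and for the
second from \eqref{Z}. By Gronwall's inequality they coincide. The second identity
follows from $y(s)=-y'(s+p)$.
\end{proof}

\section{Proofs}\label{sec5}

\begin{proof}[Proof of Theorem~\ref{t1}]
Let (iii) hold. Apply Lemma~\ref{half} with $\Lambda(v)=v(t_0)$ and $K=\kappa/c$,
and then Lemma~\ref{cont}. This gives (i), and (i) obviously implies (ii).

Let (ii) hold, and fix $s\le t_0$. Let $u_N$ solve \eqref{eq}--\eqref{bd} with
$f(v)=N\chi_{[s^*,s]}v$. On $[s^*,s]$ we have $u_N'=Nu_N+\ell(u_N)$ and
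$|\ell(u_N)|\le\kappa b$. Hence, for $t\in[s^*,s)$,
$$
0\le u_N(t)\le\kappa e^{-N(s-t)}+\kappa\int_t^se^{-N(r-t)}b(r)\,dr\to0
\qquad\mbox{as }N\to+\infty.
$$
Along a sequence of values of $N$ we have $u_N(s)\to A\in[0,\kappa]$. By
Lemma~\ref{conv}, $u_N\to A\,C(\cdot,s)$ on $[s,t_0]$ along this sequence. Thus
$$
A\,C(t_0,s)=c,\qquad0\le A\,C(t,s)\le\kappa\for t\in[s,t_0].
$$
Since $c>0$, both $A$ and $C(t_0,s)$ are positive. Multiplying the inequalities by
$C(t_0,s)$, we obtain (iii).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t2}]
\emph{Sufficiency.} Let (ii) hold. Choose $\delta\in(0,1]$ such that the integral of
$b$ over any subinterval of $[a,t_0]$ of length at most $\delta$ is at most
$1/(2K)$. Fix $s\le t_0$ and put $S=\max_{[s,t_0]}C(\cdot,s)$. By \eqref{tight},
$C(r,s)\ge S/K$ for some $r\in[a,t_0]$, and necessarily $r\ge s$. Since
$|\partial_tC(t,s)|\le Sb(t)$, we have $C(\cdot,s)\ge S/(2K)$ on
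$[r,\min\{r+\delta,t_0\}]$. So \eqref{Lam} holds for
$$
\Lambda(v)=v(t_0)+\int_a^{t_0}v(r)\,dr,
$$
with $2K/\delta$ in place of $K$. Lemmas~\ref{half} and \ref{cont} give (i).

\emph{Necessity of $C\ge0$.} Suppose that $C(t,s)<0$ for some $(t,s)\in\Delta$. By
Lemma~\ref{conv}, there is $s_0<s$ such that $g=(s-s_0)^{-1}\chi_{[s_0,s]}$
satisfies $\CC g(t)<0$. Choose $N>0$ with $N\CC g(t)+B(s_0)<0$, and put
$$
U(v)=\max_{[s_0^*,s_0]}|v|+\int_{-\infty}^{s_0}e^r\min\{|v(r)|,1\}\,dr,\qquad
f(v)=N\,U(v)\,g.
$$
Then $f\in\FF$. If $u$ satisfies \eqref{eq} and \eqref{bd}, then \eqref{B} gives
$$
0\le u(t)\le U(u)\big(N\CC g(t)+B(s_0)\big).
$$
Hence $U(u)=0$, so $u=0$ on $(-\infty,s_0]$. By \eqref{B}, $u=0$ on $(-\infty,t_0]$,
and (i) fails.

\emph{Necessity of the upper estimate.} Suppose that $C\ge0$ on $\Delta$, but that
\eqref{tight} fails for all $a$ and $K$. We construct numbers $a_k$, $s_k$ with
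$$
a_1=t_0-1,\qquad s_k<a_k^*,\qquad a_{k+1}=s_k^*-1,
$$
and operators
$$
f_k(v)=N_k\,g_k\max_{[s_k^*,s_k]}|v|,
$$
where $N_k>0$ and $g_k\ge0$ is supported in $[s_k,a_k^*]$.

Let $a_k$ and $f_1,\dots,f_{k-1}$ be given. These operators use only values of $v$
to the right of $a_k$. By Gronwall's inequality there is $B_k\ge1$ such that
\begin{equation}\label{Bk}
\max_{[a_k,t_0]}|u|\le B_k\max_{[a_k^*,a_k]}|u|
\end{equation}
for every solution of $u'=\ell(u)+\sum_{j<k}f_j(u)$ on $[a_k,t_0]$. Put
$\eps_k=1/(2kB_k)$. As \eqref{tight} fails, there is $(r_k,s)\in\Delta$ with
$$
\max_{[a_k^*,t_0]}C(\cdot,s)<\eps_kC(r_k,s).
$$
Necessarily $s\le r_k<a_k^*$. By Lemma~\ref{conv}, we can choose $s_k<s$ so that
$g_k=(s-s_k)^{-1}\chi_{[s_k,s]}$ and $\varphi_k=\CC g_k\ge0$ satisfy
$$
\max_{[a_k^*,t_0]}\varphi_k<\eps_k\varphi_k(r_k).
$$
Finally, choose $N_k$ with $B(s_k)\le\eps_kN_k\varphi_k(r_k)$. This completes the
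inductive step.

The sum $f=\sum_kf_k$ is locally finite and belongs to $\FF$. Let $u$ satisfy
\eqref{eq} and \eqref{bd}, and put
$$
U_k=\max_{[s_k^*,s_k]}u,\qquad A_k=N_kU_k\varphi_k(r_k).
$$
On $[s_k,a_k]$ we have $f=f_k$, so \eqref{B} gives
$|u-N_kU_k\varphi_k|\le\eps_kA_k$ there. Evaluating at $r_k$, we get
$A_k\le2\kappa$. Consequently, $u\le2\eps_kA_k\le4\kappa\eps_k$ on $[a_k^*,a_k]$.
On $[a_k,t_0]$ we have $f=\sum_{j<k}f_j$, so \eqref{Bk} yields $u\le2\kappa/k$
there. Since $a_k\to-\infty$, it follows that $u=0$ on $(-\infty,t_0]$, and again
(i) fails.

\emph{The last assertion.} Clearly $\theta>0$ implies (ii). Conversely, let (ii) and
\eqref{gam} hold, and fix $s\le t_0$. Let $C(\cdot,s)/\gamma$ attain its maximum
$\lambda$ on $[s,t_0]$ at $\xi$. Lemma~\ref{comp} with $v=C(\cdot,s)$ and
$w=\lambda\gamma$ gives
$$
C(t_0,s)\ge\lambda\gamma(t_0)\ge\frac{\gamma(t_0)}{\gamma(a)}\,C(r,s)
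\for r\in[a,t_0].
$$
Hence $\theta\ge\gamma(t_0)/(K\gamma(a))>0$.
\end{proof}

By Lemma~\ref{bar}, to prove Theorems~\ref{t3}--\ref{t5} it suffices to construct a
barrier at an arbitrary $\xi\le t_0$. We fix $\xi$ and put
$$
\beta=\min\{\ell_0(\chi_\xi),\ell_1(1)\}.
$$
For Theorems~\ref{t4} and \ref{t5} we verify the inequality
\begin{equation}\label{sub2}
w'\le\beta w-\ell_1(w)\qquad\mbox{a.e.\ on }[\xi,t_0],
\end{equation}
which implies \eqref{sub} when $w\ge0$.

\begin{proof}[Proof of Theorem~\ref{t3}]
Let $d$ be a measurable function with $0\le d\le P$. Put $x(t)=1$ for $t\le\xi$ and
$x(t)=\exp(-\int_\xi^td)$ for $t\in[\xi,t_0]$. By \eqref{gam}, $x/\gamma$ is
nondecreasing. Integrating the inequality $x(r)\le x(t)\gamma(r)/\gamma(t)$,
$r\le t$, against $m_1(t,\cdot)$, we get
\begin{equation}\label{xP}
\ell_1(x)\le Px\qquad\mbox{a.e.\ on }(-\infty,t_0].
\end{equation}
Now take $d=[P-\ell_0(\chi_\xi)]_+$. Then $x\ge e^{-D(P)}$, and on $[\xi,t_0]$
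$$
x'=-dx\le\ell_0(\chi_\xi)x-Px\le\ell_0(\chi_\xi)x-\ell_1(x).
$$
So $x$ is the required barrier.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t4}]
Define $x$ as in the previous proof, with $d=P$. By \eqref{xP},
$x'\le-\ell_1(x)$ on $[\xi,t_0]$. Put $\eta=e^{-M_\sigma}$ and
$$
w(t)=\begin{cases}
x(t)&\mbox{if }x(t)\ge\eta,\\
1-(1-\eta)e^{\eta-x(t)}&\mbox{if }x(t)<\eta.
\end{cases}
$$
The function $w$ is nonincreasing and locally absolutely continuous, and
$w\ge1-(1-\eta)e^\eta>0$. As long as $x\ge\eta$, we have $w'\le-\ell_1(w)$, so
\eqref{sub2} holds there.

For a.e.\ $t$ with $x(t)<\eta$, condition \eqref{mem} gives $\sigma(t)>\xi$. Hence
$\beta(t)=\ell_1(1)(t)$ by \eqref{bal}. For such $t$ and all $r\le t$ we have
$$
1-w(r)\ge\big(1-w(t)\big)\big(1-x(r)\big).
$$
This is obvious if $x(r)\ge\eta$, and otherwise it follows from
$e^{x(t)-x(r)}\ge1-x(r)$. Equivalently, $w(r)-w(t)\le(1-w(t))x(r)$. Therefore
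$$
w'(t)=\big(1-w(t)\big)x'(t)\le-\big(1-w(t)\big)\ell_1(x)(t)
\le\ell_1(1)(t)w(t)-\ell_1(w)(t),
$$
which is \eqref{sub2}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t5}]
We may assume that $\Theta(p,M)>0$. Then $p<1$ and $y>0$ on $[0,M]$. Put
$\rho(t)=\int_\xi^t\ell_1(1)$ for $t\le t_0$. On $[\xi,t_0]$ put
$$
d=\ell_1(1)-\beta,\qquad\omega(t)=\int_\xi^td,\qquad j(t)=y(\omega(t))\,d(t).
$$
Thus $0\le d\le\rho'$, $\omega\le M$ and $j\ge0$. Define
$$
W(r)=1-\int_\xi^{t_0}Z(r-\rho(s))j(s)\,ds,\qquad w(t)=W(\rho(t)).
$$
The function $j$ vanishes a.e.\ on every level set of $\rho$. Hence $W$ is
continuous and nonincreasing, and $W=1$ on $(-\infty,0]$. For the same reason, in
the formula for $w(t)$, $t\ge\xi$, it is enough to integrate over $[\xi,t]$. By
\eqref{Z} and Lemma~\ref{yZ},
$$
w\ge1-\frac1{1-p}\int_0^My(r)\,dr=\Theta(p,M).
$$
Next, $\rho(t)-\rho(s)\ge\omega(t)-\omega(s)$ for $\xi\le s\le t$. Since $Z$ is
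nondecreasing, Lemma~\ref{yZ} gives
$$
w(t)\le1-\int_0^{\omega(t)}Z(\omega(t)-r)y(r)\,dr=y(\omega(t)),
$$
and so $j\ge dw$. Finally, \eqref{Z} implies
$$
1-w(t)=\int_\xi^tj(s)\,ds+\int_{\rho(t)-p}^{\rho(t)}\big(1-W(r)\big)dr
\for t\in[\xi,t_0].
$$
Thus $w$ is locally absolutely continuous. The assumption on $\sigma_1$ gives
$\ell_1(w)\le\ell_1(1)W(\rho-p)$. Consequently,
$$
w'=-j+\ell_1(1)\big[w-W(\rho-p)\big]\le-dw+\ell_1(1)w-\ell_1(w),
$$
which is \eqref{sub2}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t6}]
The three preceding proofs and Lemma~\ref{bar} give \eqref{Char}. Hence every
function $\CC g$ with $g\ge0$ satisfies \eqref{har}. So does the solution obtained
from Lemma~\ref{half} with $\Lambda(v)=v(t_0)$ and $K=\kappa/c$. It remains to apply
Lemma~\ref{cont}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t7}]
In both cases $C\ge0$ on $\Delta$, and at every $\xi$ there is a $\theta_0$-barrier
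$w$ satisfying \eqref{sub2}. We also need a nondecreasing function $z$, absolutely
continuous on $[\xi,t_0]$, such that
\begin{equation}\label{z}
z=0\ \mbox{ on }(-\infty,\xi),\quad z(\xi)=1,\quad z\le K_0,\quad
z'\ge\ell_1(1)z-\ell_1(z)\ \mbox{ a.e.\ on }[\xi,t_0],
\end{equation}
where $K_0$ does not depend on $\xi$.

In the setting of Theorem~\ref{t4}, take $z=\chi_\xi e^{1-x}$ and $K_0=e$. Then
$z'\ge z\,\ell_1(x)$, and $z(t)-z(r)\le z(t)x(r)$ for $r\le t$. This gives
\eqref{z}.

In the setting of Theorem~\ref{t5}, take $z=\chi_\xi Z(\rho)$ and $K_0=1/(1-p)$. By
\eqref{Z}, $z'=\ell_1(1)[z-Z(\rho-p)]$. If $\rho(t)\ne p$, then
$z\ge Z(\rho(t)-p)$ on $[\sigma_1(t),t]$. On the set where $\rho=p$ we have
$\ell_1(1)=0$ a.e. This again gives \eqref{z}.

Let $u_*$ and $u_*+S$ be the lower and upper limits of $u$ at $-\infty$, and suppose
that $S>0$. Take $\eps>0$ with $S\theta_0-3\eps K_0>2\eps$, and put
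$v=u-[u_*-\eps]_+$. By (F2) and \eqref{bal}, $v'\ge\ell(v)$ on $(-\infty,t_0]$.
There are $\xi<\tau\le t_0$ such that
$$
0\le v\le S+2\eps\ \mbox{ on }(-\infty,\tau],\qquad v(\xi)\ge S-\eps,\qquad
v(\tau)\le2\eps.
$$
The function $\bar w=(S+2\eps)w-3\eps z$ is nonincreasing and greater than $2\eps$.
It satisfies \eqref{sub2}, because $z'\ge\beta z-\ell_1(z)$. It equals $S+2\eps$ on
$(-\infty,\xi)$ and $S-\eps$ at $\xi$. Lemma~\ref{comp} now gives
$v(\tau)\ge\bar w(\tau)>2\eps$, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t8}]
Put $\ell_i(v)=p_i\,v(\mu_i)$ and $f(v)=h(\cdot,v,v(\nu))$, so that $f\in\FF$. By
\eqref{class} and Remark~\ref{rD}, $D(p_1)\le M$. Sufficiency now follows from
Theorems~\ref{t5} and \ref{t1}.

For necessity, let $c>\kappa\Theta(p,M)$. The operators in Theorem~\ref{t1}(ii) are
generated by admissible functions $h$. So it is enough to find $p_i,\mu_i$
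satisfying \eqref{class} for which $\kappa\theta<c$. For $T>0$ put $\xi=t_0-T$ and
$p_0=p_1=\chi_{[\xi,t_0]}$. Let
$$
\mu_1(t)=\max\{t-p,\xi\}\ \mbox{ on }[\xi,t_0],\qquad
\mu_0(t)=\xi-1\ \mbox{ on }[\xi,\xi+M],
$$
and let $\mu_i(t)=t$ elsewhere. Then \eqref{class} holds. Moreover,
$C(\xi+r,\xi)=W(r)$ for $r\in[0,T]$, where $W=1$ on $(-\infty,0]$ and
$$
W'(r)=\chi_M(r)W(r)-W(r-p)\for r>0.
$$
In particular, $\theta\le[W(T)]_+$. By \eqref{Z} and Lemma~\ref{yZ}, $W=y$ on
$[0,M]$ and
$$
W(r)=1-\int_0^MZ(r-s)y(s)\,ds\for r\ge M.
$$
If $y$ has a zero in $(0,M]$, we take it for $T$ and get $\theta=0$. Otherwise
$W(+\infty)=-\infty$ when $p\ge1$, and $W(+\infty)=y(M+p)/(1-p)$ when $p<1$. In the
latter case $y$ decreases on $[0,M+p]$, so $[W(+\infty)]_+=\Theta(p,M)$. In both
cases $\kappa\theta<c$ for large $T$.
\end{proof}

\begin{proof}[Proof of Remark~\ref{rS}]
The example above proves that Theorem~\ref{t5} is optimal. With $p=0$,
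$\gamma(t)=\exp\int_t^{t_0}p_1$ and $T=M$, it gives $D(P)=M$ and $\theta\le e^{-M}$.
So Theorem~\ref{t3} is optimal too.

For Theorem~\ref{t4}, let $M>0$, $\eta=e^{-M}$, $T\in(1-\eta,1)$ and $\xi=t_0-T$.
Put $p_0=p_1=\chi_{[\xi,t_0]}$. Let $\mu_1=\xi$ on $[\xi,t_0]$, let $\mu_0=\xi-1$ on
$[\xi,\xi+1-\eta]$, and let $\mu_i(t)=t$ elsewhere. The assumptions of
Theorem~\ref{t4} hold with $\gamma(t)=1-[t-\xi]_+$, $\sigma=\mu_0$ and $M_\sigma=M$.
The function $v=C(\cdot,\xi)$ satisfies $v'=-1$ on $[\xi,\xi+1-\eta]$ and $v'=v-1$
on $[\xi+1-\eta,t_0]$. Hence
$$
\theta\le C(t_0,\xi)=1-(1-\eta)e^{T-1+\eta},
$$
and the right-hand side tends to $1-(1-\eta)e^\eta$ as $T\to1$.
\end{proof}

\section{Applications}\label{sec6}

\noindent{\bf A population model with delayed mortality.} Let us consider
\begin{equation}\label{mod}
u'(t)=-u(t-\tau_1(t))+G\big(u(t-\tau_0(t))\big).
\end{equation}
Here $\tau_0:\RR\to(0,+\infty)$ is continuous and $\tau_1:\RR\to[0,p]$ is
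measurable. The function $G:\RR\to\RR$ is continuous, grows at most linearly, and
satisfies
$$
G(0)=0,\qquad G(x)>x\for x\in(0,\kappa).
$$
The degenerate case $G'(0)=1$ is included.

\begin{theo}\label{t9}
Let $M>0$ be such that
\begin{equation}\label{cross}
\meas\{t\in[\xi,t_0]:t-\tau_0(t)<\xi\}\le M\for\xi\le t_0,
\end{equation}
and let $\Theta(p,M)>0$. Then, for every $c\in(0,\kappa\Theta(p,M)]$, equation
\eqref{mod} has a global solution with
$$
u(t_0)=c,\qquad0<u(t)\le\kappa\quad\mbox{for }t\le t_0,\qquad u(-\infty)=0.
$$
If $\tau_1\equiv0$ and $G\ge0$ on $[0,+\infty)$, then $u>0$ on $\RR$.
\end{theo}

\begin{proof}
Put $\ell_i(v)(t)=v(t-\tau_i(t))$ and $f(v)=G(\ell_0(v))-\ell_0(v)$. Then $f\in\FF$,
and \eqref{cross} means that $D(\ell_1(1))\le M$. Theorems~\ref{t5}--\ref{t7} give a
global solution that satisfies \eqref{ic}, \eqref{bd} and \eqref{har} and has a
limit $u_*=u(-\infty)$.

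We first show that $u_*\le c$. Given $\eps>0$, choose $\xi$ such that
$v=u-u_*+\eps$ lies in $[0,2\eps]$ on $(-\infty,\xi]$. Here
$\ell_0(1)=\ell_1(1)$, so $v'\ge\ell(v)$ and $\beta=\ell_0(\chi_\xi)$. With $w$ and
$z$ from the proof of Theorem~\ref{t7}, the function $2\eps(w-z)$ therefore
satisfies \eqref{sub}. Lemma~\ref{comp} gives $c-u_*+\eps\ge-2\eps K_0$. Hence
$u_*\le c<\kappa$. By \eqref{mod}, $u'(t)\to G(u_*)-u_*$ as $t\to-\infty$, outside a
null set. As $u$ is bounded, $G(u_*)=u_*$, and so $u_*=0$.

Suppose that $u$ has a zero in $(-\infty,t_0)$, and let $\zeta$ be the largest one.
By \eqref{har}, $u=0$ on $(-\infty,\zeta]$. For $t$ slightly greater than $\zeta$ we
have $t-\tau_0(t)\le\zeta$. Hence $u'\le0$ there, which is a contradiction.

Under the additional assumptions, $u'\ge-u$ as long as $u$ stays non-negative. So
$u$ has no zero to the right of $t_0$ either.
\end{proof}

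\begin{rem}
In \cite[Theorem~6.2]{AH} the mortality is not delayed, $G$ is sublinear, and $M$ is
the supremum of $\tau_0$ on $(-\infty,t_0]$, which is assumed finite. Condition
\eqref{cross} holds with that $M$, and $\Theta(0,M)=e^{-M}$. It also holds for some
unbounded delays, for example whenever $\tau_0$ is bounded outside a set of finite
measure.
\end{rem}

\end{document}
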